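\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\NR}{\mathrm{NR}}
\newcommand{\lin}{\mathrm{lin}}
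\newcommand{\nonlin}{\mathrm{nonlin}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\bAr}{bAr}
\DeclareMathOperator{\Ar}{Ar}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[The base change conductor of a $p$-divisible group]{The refined Artin conductor and the base change conductor of a $p$-divisible group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field with perfect residue field of characteristic $p>0$. Chai and Kappen computed the base change conductor of an analytic $K$-torus by means of a bisection $\bAr_K$ of the Artin conductor. We extend their theorem to every $p$-divisible group $G$ over $K$ with potentially good reduction: the difference $c(G)-c(G^\vee)$ is an explicit combination of the values of $\bAr_K$ on the slope components of the Dieudonn\'e module. There is no restriction on the characteristic of $K$, on the ramification or on the Newton polygon. As an application, we determine all semiabelian varieties for which the formula of Chai and Kappen is valid. We also show that over an imperfect residue field their formula becomes an inequality, and that it is an equality for all tori split by $L$ exactly when $\OO_L$ is monogenic over $\OO_K$.
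\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field with perfect residue field of characteristic $p>0$. The N\'eron model of a semiabelian $K$-variety $A$ grows when one passes to a field over which $A$ is semistable. The base change conductor $c(A)$ records the resulting change in the determinant of the Lie algebra \cite{Ch}. For an algebraic torus, Chai, Yu and de Shalit \cite{CY} identified it with half the Artin conductor $\Ar_K$ of the character group. Chai and Kappen then found an invariant $\bAr_K$ satisfying $\bAr_K(W)+\bAr_K(W^*)=\Ar_K(W)$, and they proved that
\[
c(T)\,=\,\bAr_K(X^*(T))\tag{$*$}
\]
for every analytic $K$-torus $T$, cf.\ \cite{CK} Thm.\ 6.1. This yields $c(A)$ whenever $A$ has potentially ordinary reduction.

An analytic $K$-torus amounts to a $p$-divisible group over $K$ which becomes a power of $\mu_{p^\infty}$ over a finite Galois extension. The definition of $c(\cdot)$ makes sense for every $p$-divisible group $G$ over $K$ with potentially good reduction, cf.\ Definition \ref{cdef}, and our aim is to extend $(*)$ to this whole class. The role of $X^*(T)$ is taken by the contravariant rational Dieudonn\'e module
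\[
D(G)\,=\,\bigoplus_{0\leq\lambda\leq1}D_\lambda
\]
of the geometric special fiber of the good model of $G$. Here $D_\lambda$ is the component of slope $\lambda$, and the inertia group of $K$ acts on it linearly through a finite quotient.

The number $c(G)$ alone cannot be expressed in terms of $D(G)$, because it is not an isogeny invariant, cf.\ \cite{Ch} 6.10. But the dual of an analytic torus has an \'etale model and hence has conductor zero, so the left side of $(*)$ may also be read as $c(T)-c(T^\vee)$. In this form the formula extends without any hypothesis.

\begin{thm}\label{main}
If $G$ is a $p$-divisible group over $K$ with potentially good reduction and if $G^\vee$ is its Cartier dual, then
\[
c(G)-c(G^\vee)\,=\,\sum_\lambda\Bigl(\lambda\cdot\bAr_K(D_\lambda)-(1-\lambda)\cdot\bAr_K(D_\lambda^*)\Bigr)\;.
\]
\end{thm}

Formula $(*)$ is the case where $1$ is the only slope. In view of Chai's example, the left side is, up to a scalar, the only linear combination of $c(G)$ and $c(G^\vee)$ which is determined by $D(G)$. For an arbitrary semiabelian $K$-variety $A$, we deduce that $c(A)\geq\bAr_K(D_1)$, with equality if and only if inertia acts trivially on the $D_\lambda$ with $0<\lambda<1$, cf.\ Corollary \ref{semiab}.

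The remaining hypothesis in $(*)$ is that the residue field be perfect. Overkamp and Suzuki \cite{OS} showed that without it, $c(\cdot)$ is not an isogeny invariant even for algebraic tori. We determine for which splitting fields $(*)$ survives. In the following statement, $\bAr_K$ is defined by means of Borger's generic residual perfection \cite{Bo1}.

\begin{thm}\label{imperfect}
Let $K$ be a complete discretely valued field whose residue field is separably closed of characteristic $p$, and let $L/K$ be a finite Galois extension. Then $c(T)\geq\bAr_K(X^*(T))$ for every analytic $K$-torus $T$ split by $L$. Equality holds for all such $T$ if and only if the $\OO_K$-algebra $\OO_L$ is generated by one element.
\end{thm}

Let us describe the closest earlier work. The equality $c(A)=c(A^\vee)$ for abelian varieties and the additivity of $c(\cdot)$ in extensions by algebraic tori are due to Chai \cite{Ch} in characteristic zero and to Overkamp and Suzuki \cite{OS} in general. Theorem \ref{main} has consequences of both kinds, cf.\ Section \ref{applsec}. For Jacobians there are formulas of a different nature, based on intersection theory \cite{EHN}. When $K$ is finite over $\Q_p$, the left side in Theorem \ref{main} is related to a ratio of Bloch--Kato Tamagawa numbers, and a formula of this shape is suggested by the conjecture $C_{EP}$ of Fontaine and Perrin-Riou \cite{FP}; see \cite{BB} for crystalline representations over unramified fields. We make no use of that conjecture.

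The heart of the proof of Theorem \ref{main} is the fact that $c(G)-c(G^\vee)$ depends only on $D(G)$. We first express $c(G)$ through the dimensions of certain algebraic groups over the residue field. This allows us to replace $K$ by a finite extension of $\Q_p$, in the spirit of the approximation arguments of \cite{De} and \cite{CY}. There, Tate duality turns $c(G)-c(G^\vee)$ into the volume of a Galois cohomology complex. For two groups with isogenous special fibers, we show that the normalized ratio of these volumes is constant along the cyclotomic tower. The idea behind this step is Perrin-Riou's comparison of determinants of Iwasawa cohomology \cite{PR}, of which Ishida and Nakamura \cite{IN} have proved a general form; we give a direct argument for the case we need. High up in the tower all normalized conductors tend to zero, by a theorem of Tate, and the claim follows. It remains to treat twists of groups with good reduction, which is done by the induction argument of \cite{CK} \S6. Formula $(*)$ is not used.

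Section \ref{notsec} fixes notation, and Section \ref{barsec} collects what we need about $\bAr_K$. In Section \ref{csec}, we define $c(G)$, prove the dimension formula and carry out the approximation. Section \ref{padicsec} contains the comparison over $p$-adic fields, and the proof of Theorem \ref{main} is completed in Section \ref{formulasec}. Semiabelian varieties are treated in Section \ref{applsec}, and Theorem \ref{imperfect} is proved in Section \ref{impsec}.

\section{Notation}\label{notsec}

Except in Section \ref{impsec}, $K$ is complete and discretely valued, with perfect residue field $k$ of characteristic $p>0$. We write $\OO_K$, $\m_K$, $\pi$ and $\nu_K$ for its ring of integers, its maximal ideal, a uniformizer and the normalized valuation, which we extend to finite extensions. The different and the discriminant of $L/K$ are denoted by $\mathfrak{D}_{L/K}$ and $\mathfrak{d}_{L/K}$. An asterisk denotes a linear dual.

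Let $L/K$ be a finite Galois extension with group $\Gamma$. A \emph{$p$-divisible group $G$ over $K$ with good reduction over $L$} is given by a $p$-divisible group $\sG$ over $\OO_L$ with a semilinear action of $\Gamma$. We write $d$ for its dimension, $h$ for its height, $\hat\sG$ for its formal Lie group, $M=\Lie\sG$ and $\Lie G=M^\Gamma\otimes K$. If $H$ is a $p$-divisible group over $\OO_K$ and $X$ is a $\Z_p[\Gamma]$-lattice, then $H\otimes X$ denotes $H_{\OO_L}\otimes_{\Z_p}X$ with the diagonal action. The analytic tori are the groups $\mu_{p^\infty}\otimes X_*$. If $K'=L^{\Gamma'}$ and if $G'$ is defined over $K'$, then $\Res_{K'/K}G'$ is given by $\prod_{\sigma\in\Gamma/\Gamma'}\sigma^*\sG'$. This construction commutes with duality, and $\Res_{K'/K}(H\otimes X')=H\otimes\Ind_{\Gamma'}^\Gamma X'$.

We define $c(G)$, $D(G)$ and the related invariants for algebraically closed $k$. In general, they are understood to be computed over the completed maximal unramified extension of $K$. For algebraically closed $k$, the group $\Gamma$ acts on $\sG_k$, and we let it act contragrediently on $D(G)$, so that $D(H\otimes X)=D(H)\otimes X^*$. The slope of $\mu_{p^\infty}$ is $1$, and $\sum_\lambda\lambda\dim D_\lambda=d$.

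If $\Lambda=p^j\Lambda'$ are lattices in a one-dimensional $\Q_p$-vector space, we set $\ord(\Lambda/\Lambda')=j$. The determinant of a finitely generated $\Z_p$-module $N$ is the lattice $|N_{\mathrm{tors}}|^{-1}\bigwedge^{\max}(N/N_{\mathrm{tors}})$ in $\det(N\otimes\Q_p)$.

\section{The refined Artin conductor of an isocrystal}\label{barsec}

Let $k$ be algebraically closed, let $\Gamma_1\subseteq\Gamma$ be the wild inertia group, and let $n=[\Gamma:\Gamma_1]$. Let $\Psi:\Gamma\to W(k)^\times$ be the Teichm\"uller lift of $\sigma\mapsto\sigma(\pi_t)/\pi_t$, where $\pi_t$ is a uniformizer of $L^{\Gamma_1}$. Let $W$ be a representation of $\Gamma$ over $W(k)[1/p]$, and let us write $W^{\Gamma_1}=\bigoplus_j\Psi^{i_j}$ with $0\leq i_j<n$. Then \cite{CK} Def.\ 3.4 reads
\[
\bAr_K(W)\,=\,\sum_j\frac{i_j}{n}+\frac12\bigl(\dim W/W^{\Gamma_1}+\Sw_K(W)\bigr)\;,
\]
where $\Sw_K$ is the Swan conductor. By \cite{CK} Prop.\ 3.8, this number does not change when $L$ is enlarged. By \cite{CK} Prop.\ 3.10, if $K'=L^{\Gamma'}$ and if $W'$ is a representation of $\Gamma'$ with $\Q_p$-valued character, then
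\begin{equation}\label{barind}
\bAr_K(\Ind_{\Gamma'}^\Gamma W')\,=\,\bAr_{K'}(W')+\tfrac12\nu_K(\mathfrak{d}_{K'/K})\dim W'\;.
\end{equation}

\begin{defi}
We let $\beta(G)$ denote the right side of the formula in Theorem \ref{main}, and we set $g(G)=\sum_\lambda\lambda\dim D_\lambda^\Gamma$.
\end{defi}

If $H$ is a $p$-divisible group over $\OO_K$ of dimension $d$ and height $h$, then
\begin{equation}\label{betatwist}
\beta(H\otimes X)\,=\,d\cdot\bAr_K(X^*)-(h-d)\cdot\bAr_K(X)\;.
\end{equation}
The next lemma is extracted from \cite{CK} \S6.

\begin{lem}\label{span}
Every $\Q_p$-representation of $\Gamma$ is a $\Q$-linear combination of representations $\Ind_{\Gamma'}^\Gamma W'$, where $W'$ is a $\Q_p$-representation of a subgroup $\Gamma'$ which factors through a quotient of order prime to $p$.
\end{lem}
\begin{proof}
By Artin's theorem, we may assume that $\Gamma=\Gamma_t\times\Gamma_w$ is cyclic, with Sylow $p$-subgroup $\Gamma_w$. The simple factors of $\Q_p[\Gamma_t]$ are unramified over $\Q_p$, and those of $\Q_p[\Gamma_w]$ are totally ramified. Hence the irreducible representations are the $W_t\otimes\Q_p(\zeta_{p^i})$, with $W_t$ irreducible over $\Q_p[\Gamma_t]$. They lie in the span of the representations $W_t\otimes\Q_p[\Gamma_w/\Gamma_w^{p^i}]$, and these are induced from the representation $W_t$ of $\Gamma_t\times\Gamma_w^{p^i}$.
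\end{proof}

\section{The base change conductor}\label{csec}

In this section $k$ is algebraically closed, unless we say otherwise, and $G$ has good reduction over $L$.

\subsection{Definition and first properties}

We use de Shalit's recipe (\cite{CY} A1.9), in the form given for analytic tori in \cite{CK} Def.\ 5.6.

\begin{defi}\label{cdef}
Let $\Lie(G^\NR)\subseteq M^\Gamma$ be the image of the map
\[
\hat\sG(t\OO_L[[t]])^\Gamma\longrightarrow M\;,\qquad x\mapsto x'(0)\;.
\]
It is an $\OO_K$-submodule, as the substitutions $t\mapsto bt$ with $b\in\OO_K$ show. We let $c(G)$ be the $\nu_K$-valuation of the determinant of $\Lie(G^\NR)\otimes\OO_L\to M$, and we set $\Delta(G)=c(G)-c(G^\vee)$.
\end{defi}

These numbers do not change when $L$ is enlarged, and they are additive in products. We have $c(G)=c_\lin(G)+c_\nonlin(G)$, where
\[
c_\lin(G)=\frac{\length_{\OO_L}(M/\OO_LM^\Gamma)}{[L:K]}\;,\qquad c_\nonlin(G)=\length_{\OO_K}\bigl(M^\Gamma/\Lie(G^\NR)\bigr)\;.
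\]

\begin{lem}\label{basic}
\begin{enumerate}
\item We have $\mathfrak{D}_{L/K}M\subseteq\OO_L\Lie(G^\NR)$. In particular, $0\leq c(G)\leq d\cdot\nu_K(\mathfrak{D}_{L/K})$.
\item We have $c(\Res_{K'/K}G')=c(G')+\frac12\nu_K(\mathfrak{d}_{K'/K})\dim G'$.
\item If $p\nmid|\Gamma|$, then $c(H\otimes X)=\dim H\cdot\bAr_K(X^*)$.
\end{enumerate}
\end{lem}
\begin{proof}
The sum of the conjugates of an arc is invariant, so $\Tr(M)\subseteq\Lie(G^\NR)$. Let $(w_i)$ be an $\OO_K$-basis of $\OO_L$, with dual basis $w_i^*\in\mathfrak{D}_{L/K}^{-1}$. Then $v=\sum_iw_i^*\Tr(w_iv)$ for $v\in M$, which gives (i).

The groups $G'$ and $\Res_{K'/K}G'$ have the same invariant arcs. With $N=\Lie(G'^\NR)$, the map to be considered in (ii) is therefore the composite
\[
N\otimes_{\OO_K}\OO_L\longrightarrow\prod_\sigma N\otimes_{\OO_{K'},\sigma}\OO_L\longrightarrow\prod_\sigma\sigma^*\Lie\sG'\;.
\]
The two determinants have valuations $\frac12\nu_K(\mathfrak{d}_{K'/K})\dim G'$ and $c(G')$.

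In (iii), $\Lie(G^\NR)=\Tr(M)=\Lie H\otimes(X\otimes\OO_L)^\Gamma$. Let $\pi_L$ be a uniformizer on which $\Gamma$ acts through $\Psi$. A summand $\Psi^{-i}$ of $X\otimes W(k)$ with $0\leq i<n$ gives invariants generated by $\pi_L^i$, so it contributes $\dim H\cdot i/n$.
\end{proof}

\subsection{Relation to N\'eron models}\label{neronsec}

Let $A$ be a semiabelian $K$-variety which is semistable over $L$, and let $\sA$ and $\sB$ be the N\'eron lft-models of $A$ and $A_L$. The formal group $\hat\sB$ is $p$-divisible, so it defines a $p$-divisible group $G_A$ over $K$ with a connected model. By the N\'eron mapping property and Galois descent,
\begin{equation}\label{neron}
\sA(S)\,=\,\sB(S\otimes_{\OO_K}\OO_L)^\Gamma
\end{equation}
for every smooth $\OO_K$-algebra $S$. The same holds if $S$ is the completion of a smooth algebra along an ideal. Indeed, $\OO_K\to S$ is then regular by excellence, so $S$ is a filtered colimit of smooth algebras by Popescu's theorem. Taking $S=\OO_K[[t]]$, we find
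\[
\Lie(G_A^\NR)=\Lie\sA\quad\text{and}\quad c(G_A)=c(A)\;.
\]
This argument works for any residue field. The following lemma plays the part that \cite{CK} Lemma 4.5 plays for tori.

\begin{lem}\label{summand}
There is an abelian $K$-variety $A$ with good reduction over $L$ such that $\sG$ is a $\Gamma$-equivariant direct factor of $\sB[p^\infty]$.
\end{lem}
\begin{proof}
The group $\sH=\sG\times\sG^\vee$ carries a natural quasi-polarization. Every symmetric Newton polygon comes from an abelian variety (\cite{Ta2}), and quasi-polarized $p$-divisible groups over $k$ with the same Newton polygon are isogenous (\cite{Oo} \S3). Hence there is an abelian $k$-variety with $p$-divisible group $\sH_k$ and with a polarization inducing a multiple of the given quasi-polarization. By the theorem of Serre and Tate and Grothendieck's existence theorem, it lifts to an abelian $\OO_L$-scheme $B$ with $B[p^\infty]=\sH$.

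The abelian scheme $\prod_{\sigma\in\Gamma}\sigma^*B$ carries a semilinear $\Gamma$-action, and its $p$-divisible group is $\sH\otimes\Z[\Gamma]$. We divide it by the kernel of the isogeny induced by $\Z[\Gamma]\to\Z\oplus\Z[\Gamma]/(\sum\sigma)$. The generic fiber of the quotient descends to the required $A$.
\end{proof}

\subsection{A dimension formula}\label{dimsec}

Let us fix an integer $a\geq1$ with $\pi^a\in\mathfrak{D}_{L/K}$. Then $\pi^a\in\Tr(\OO_L)$, so $\pi^a$ kills $H^1(\Gamma,N)$ for every semilinear $\OO_L[\Gamma]$-module $N$. In particular, for $j\geq 1$,
\begin{equation}\label{linhensel}
M^\Gamma\text{ and }(M/\pi^{j+a}M)^\Gamma\text{ have the same image in }M/\pi^jM\;.
\end{equation}
The following nonlinear version holds for any residue field.

\begin{lem}\label{hensel}
Let $\mathcal{X}$ be a formally smooth formal $\OO_L$-scheme, locally formally of finite type, with a semilinear $\Gamma$-action. If $m>2a$, every point in $\mathcal{X}(\OO_L/\pi^{m+a})^\Gamma$ is congruent modulo $\pi^m$ to a point in $\mathcal{X}(\OO_L)^\Gamma$.
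\end{lem}
\begin{proof}
Let $x\in\mathcal{X}(\OO_L/\pi^{2m})$ lift the given point. The lifts of $x\bmod\pi^m$ to $\OO_L/\pi^{2m}$ form a torsor under a semilinear module $N$ which is free over $\OO_L/\pi^m$. We have $\sigma x-x=\pi^ab_\sigma$ with $b_\sigma\in N$, and $(b_\sigma)$ is a cocycle modulo $\pi^{m-a}$. Hence $(\pi^ab_\sigma)$ is a coboundary modulo $\pi^{m-a}$. So we can change $x$ by an element of $N$ to make it invariant modulo $\pi^{2m-a}$. We repeat this with $2m-2a>m$ in place of $m$ and pass to the limit.
\end{proof}

Let $\Pi=\hat\sG(\m_L)$, $\Pi_m=\hat\sG(\pi^m\OO_L)$, $Y=\Pi^\Gamma$ and $Y_m=\Pi_m^\Gamma$. By means of the Greenberg functor, we regard $\Pi/\Pi_m$ as a perfect algebraic group over $k$. For $m>2a$, Lemma \ref{hensel} shows that
\begin{equation}\label{image}
Y/Y_m\,=\,\operatorname{im}\bigl((\Pi/\Pi_{m+a})^\Gamma\to\Pi/\Pi_m\bigr)\;,
\end{equation}
so $Y/Y_m$ is a closed subgroup.

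\begin{prop}\label{dimformula}
For every $m>2a$, we have
\[
\dim Y/Y_m\,=\,dm-g(G)-c_\nonlin(G)\;.
\]
Moreover, $c(G)=0$ if and only if $g(G)=d$.
\end{prop}
\begin{proof}
For $m>2a$, there is an equivariant isomorphism $\Pi_m/\Pi_{m+a+1}\cong M/\pi^{a+1}M$. By Lemma \ref{hensel} and \eqref{linhensel}, it identifies $Y_m/Y_{m+1}$ with $M^\Gamma/\pi M^\Gamma$, which has dimension $d$. It therefore suffices to prove the formula for large $m$.

Let $A$ be as in Lemma \ref{summand}, and let $\epsilon$ be the equivariant idempotent of $\hat\sB$ with image $\hat\sG$. Let $Z$ be the kernel of $\sA_k\to\sB_k$, and let $\sN$ be the formal completion of $\sA$ along $Z$. If $\Spf S$ is the completion of an affine open of $\sA$, its tautological point defines an invariant point of $\hat\sB$ with values in $S\otimes\OO_L$. Applying $\epsilon$ and using \eqref{neron}, we obtain a morphism $\Spf S\to\sN$. These morphisms glue to an idempotent endomorphism of $\sN$ which is compatible with $\epsilon$ and which we denote by the same letter. It is a homomorphism, by \eqref{neron} applied to charts of $\sN\times\sN$. It preserves $Z$ and the formal Lie group $\hat\sA$. Let $\sF=\epsilon\hat\sA$. This is a formal Lie group over $\OO_K$ with Lie algebra $\epsilon\Lie\sA=\Lie(G^\NR)$. Since $\sN(\OO_K)=\hat\sB(\m_L)^\Gamma$, we have an exact sequence
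\[
0\to\sF(\m_K)\to Y\to(\epsilon Z)(k)\to0\;.
\]

The image of $\sA_k^0\to\sB_k$ lies in $\sB_k^\Gamma$. It contains the abelian variety $C=(\sum\sigma)\sB_k$, because the endomorphism $\sum\sigma$ of $\Res_{\OO_L/\OO_K}\sB$ factors through $\sA$. As $C$ is the reduced identity component of $\sB_k^\Gamma$, the image equals $C$. Thus $\sF_k\to\epsilon\hat C$ is flat. Now $\epsilon\hat C$ has dimension $g(G)$, so $\dim\epsilon Z=d-g(G)$. Hence $Y/\sF(\pi^m\OO_K)$, with the algebraic structure coming from the Greenberg transform of $\sA$, has dimension $dm-g(G)$.

This group maps onto $Y/Y_m$, and we determine the kernel. In coordinates, the map $\sF_{\OO_L}\to\hat\sG$ is given by integral power series whose linear part is the inclusion $\Lie\sF\subseteq M$. By Lemma \ref{basic} (i), the linear part raises valuations by at most $a$, so it dominates the higher terms on $\sF(\pi^{a+1}\OO_K)$. For large $m$, the group $Y_m$ lies in $\sF(\pi^{a+1}\OO_K)$, since $A(K)$ carries the topology induced from $A(L)$. So in the coordinates of $\sF$, the subgroup $Y_m$ is the lattice $\Lie\sF\cap\pi^mM=\pi^mM^\Gamma$. Therefore $Y_m/\sF(\pi^m\OO_K)$ has dimension $c_\nonlin(G)$, and the formula follows.

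If $c(G)=0$, then $\sF_{\OO_L}\to\hat\sG$ is an isomorphism, so $g(G)=d$. Conversely, if $g(G)=d$, this map is an isogeny. Its kernel is then a finite flat subgroup of $\sA_{\OO_L}$ which is killed by $\sA_{\OO_L}\to\sB$. The latter map is generically an isomorphism, so the kernel is trivial and $c(G)=0$.
\end{proof}

\subsection{Approximation by $p$-adic fields}

For $\lambda=s/r\in[0,1]$ in lowest terms, let $\XX_\lambda$ be a $p$-divisible group over $\F_p$ of height $r$ whose Frobenius satisfies $F^r=p^s$. Its geometric endomorphisms are defined over $\F_{p^r}$, and they form an order in a central division algebra of dimension $r^2$ over $\Q_p$. We call a $p$-divisible group over a finite field \emph{standard} if it is a product of such groups and if the field contains the corresponding fields $\F_{p^r}$.

\begin{prop}\label{approx}
There are a finite extension $K'/\Q_p$, a totally ramified Galois extension $L'/K'$ with group $\Gamma$ and a $p$-divisible group $G'$ over $K'$ with good reduction over $L'$ such that
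\[
c(G')=c(G)\;,\qquad c(G'^\vee)=c(G^\vee)\;,\qquad\beta(G')=\beta(G)
\]
and such that the special fiber of $\sG'$ is isogenous to a standard group.
\end{prop}
\begin{proof}
Let us first observe that $c(G)$ is determined by $g(G)$ and by the dimensions of the images of two homomorphisms of perfect algebraic groups, which depend only on the reduction of $\sG$ and its $\Gamma$-action modulo $\pi^{3a+1}$. For $c_\nonlin(G)$, we take \eqref{image} with $m=2a+1$ and use Proposition \ref{dimformula}. For $c_\lin(G)$, we take
\[
\bigl((M/\pi^{2a}M)^\Gamma\bigr)^{[L:K]}\to M/\pi^aM\;,\qquad(v_i)\mapsto\sum_{0\leq i<[L:K]}y^iv_i\;,
\]
where $y$ is a uniformizer of $L$. By \eqref{linhensel} and Lemma \ref{basic} (i), its cokernel is $M/\OO_LM^\Gamma$.

We choose a standard group $\XX$ over a finite field $\F_q\subseteq k$ and a quasi-isogeny $\XX_k\to\sG_k$, with $q$ so large that $\Psi$ takes values in $W(\F_q)$. Then $\Gamma$ acts on $\XX$ by quasi-isogenies. Let $\sM$ be the moduli space of $p$-divisible groups equipped with a quasi-isogeny from $\XX$ modulo $p$. By \cite{RZ} Thm.\ 2.16, it is a formal scheme, locally formally of finite type over $W(\F_q)$. It is formally smooth because deformations of $p$-divisible groups are unobstructed. The group $\Gamma$ acts on $\sM$, and by the rigidity of quasi-isogenies, $\sG$ defines a point of $\sM(\OO_L)^\Gamma$. Conversely, an invariant point gives a $p$-divisible group with a semilinear action whose special fiber is equivariantly isogenous to $\XX$.

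Let $N=5a+1$, and let us write $p\equiv\sum_{0<i<N}[b_i]\pi^i\bmod\pi^N$ with $b_i\in k$. Let $S$ run through the perfections of the finitely generated $\F_q$-subalgebras of $k$ containing the $b_i$. Then $\OO_K/\pi^N$ is the union of the rings
\[
\OO_S\,=\,W(S)[x]\Big/\Bigl(x^N,\;p-\sum[b_i]x^i\Bigr)\;,
\]
whose elements are uniquely of the form $\sum_{i<N}[s_i]x^i$ with $s_i\in S$. For large $S$, the following data descend to $\OO_S$: the Eisenstein polynomial $f$ of $y$, the action of $\Gamma$ on $\OO_S[y]/(f)$, the invariant point of $\sM$, and coordinates on $\hat\sG$ and on the formal group of $\sG^\vee$. We may also assume that $f(0)$ is $x$ times a unit, that $f'(y)=\prod_{\sigma\neq1}(y-\sigma y)$, and that each $y-\sigma y$ with $\sigma\neq 1$ is a power of $y$ times a unit. The homomorphisms of the first paragraph, for $G$ and for $G^\vee$, now come from homomorphisms of group schemes which are perfectly of finite type over $S$. Their sources and kernels have constant fiber dimension over a dense open subset of $\operatorname{Spec}S$. We choose a closed point $S\to k'$ of this subset. The field $k'$ is finite.

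Let $b_i'\in k'$ be the image of $b_i$, and let
\[
\OO_{K'}\,=\,W(k')[[x]]\Big/\Bigl(p-\sum[b_i']x^i-x^N\Bigr)\;.
\]
This is the ring of integers in a finite extension of $\Q_p$, with uniformizer $x$, and $\OO_{K'}/x^N$ is the specialization of $\OO_S$. We lift the specialization of $f$ to an Eisenstein polynomial, which defines $L'/K'$. The specialized elements $\sigma y$ are roots of this polynomial modulo $x^N$, and its derivative has valuation $\nu_K(\mathfrak{D}_{L/K})\leq a$ at each of them. By Hensel's lemma, they are congruent to roots modulo $x^{N-a}$. They are also distinct modulo $x^{N-a}$. Thus $L'/K'$ is Galois with group $\Gamma$, acting on $\OO_{L'}/x^{N-a}$ in the prescribed way. Its ramification filtration and its character $\Psi$ are those of $L/K$.

By Lemma \ref{hensel}, the specialized point of $\sM(\OO_{L'}/x^{N-a})^\Gamma$ is congruent modulo $x^{3a+1}$ to a point of $\sM(\OO_{L'})^\Gamma$. This point defines $G'$. The slope components of $D(G')$ and of $D(G)$ both come from those of $\XX$, so $\beta$ and $g$ are unchanged, also for the duals. The first paragraph and the choice of $k'$ now give the equalities for $c$.
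\end{proof}

\section{Comparison of two groups with isogenous special fibers}\label{padicsec}

In this section, $K$ is finite over $\Q_p$, with $|k|=q=p^f$, and $L/K$ is totally ramified.

\begin{thm}\label{crystal}
Let $G_0$ and $G_1$ have good reduction over $L$. If their special fibers are $\Gamma$-equivariantly isogenous over $k$, then $\Delta(G_0)=\Delta(G_1)$.
\end{thm}

Let $T_i$ be the Tate module of $G_i$, and let $V_i=T_i[1/p]$. By Fontaine's comparison theorem \cite{Fo}, the given isogeny identifies the $\varphi$-modules $D_{\cris,L}(V_i)$, compatibly with $\Gamma$. Hence it identifies the $K$-vector spaces $D_\dR(V_i)$, and we call this space $\bD$. It has two Hodge filtrations $\Fil_i^0\subseteq\bD$. The quotient $\bD/\Fil_i^0$ is $\Lie G_i$, and $\Fil_i^0$ is dual to $\Lie G_i^\vee$.

Unramified extensions and unramified twists do not affect $\Delta$. We may thus assume that $L(\mu_{p^\infty})/K$ is totally ramified and, after twisting both groups by the same unramified $\Z_p^\times$-valued character, that
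\begin{equation}\label{generic}
\text{no eigenvalue of $\varphi^f$ or of $q\varphi^f$ on $D_{\cris,L}(V_i)$ is a root of unity.}
\end{equation}
Let $K_\infty=\bigcup K_m$ be the cyclotomic $\Z_p$-extension of $K$, and let $K_{m,n}$ be the unramified extension of $K_m$ of degree $n$. The letter $F$ will denote one of the fields $K_{m,n}$.

By \eqref{generic}, the groups $H^0(F,V_i)$ and $H^2(F,V_i)$ vanish, and by \cite{BK} \S3 there is an exact sequence
\begin{equation}\label{bkseq}
0\to F\otimes_K\Lie G_i\xrightarrow{\ \exp\ }H^1(F,V_i)\xrightarrow{\ \exp^*\ }F\otimes_K\Fil_i^0\to0\;.
\end{equation}
Here $\exp^*$ is the transpose of the exponential map of $G_i^\vee$. This sequence turns $\det^{-1}R\Gamma(F,T_i)$ into a lattice $\Lambda_i(F)$ in $\det_{\Q_p}(F\otimes_K\bD)$. We set
\[
\iota(F)\,=\,\frac{\ord(\Lambda_0(F)/\Lambda_1(F))}{[F:\Q_p]}\;.
\]

\subsection{Behavior in the unramified direction}

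\begin{prop}\label{unram}
There is a constant $C$ such that for every $m\geq0$,
\[
\lim_{n\to\infty}\iota(K_{m,n})\,=\,C+\frac{\Delta(G_{0,K_m})-\Delta(G_{1,K_m})}{\nu_{K_m}(p)}\;.
\]
\end{prop}
\begin{proof}
Let $E=K_m$ and $F=K_{m,n}$, and let us drop the index $i$ for the moment. Let $T'$ be the Tate module of $G^\vee$, and let $H^1_f(F,T)\subseteq H^1(F,T)$ be the preimage of the image of $\exp$. By Tate duality, $H^1(F,T)/H^1_f(F,T)$ is the $\Z_p$-dual of $H^1_f(F,T')$, and $H^2(F,T)$ has the same order as $H^1_f(F,T')_{\mathrm{tors}}$. Hence
\begin{equation}\label{duality}
\Lambda(F)\,=\,\det H^1_f(F,T)\otimes\bigl(\det H^1_f(F,T')\bigr)^{-1}\;.
\end{equation}

The group $\Gamma_E=\Gal(LE/E)$ is also the Galois group of $LF/F$. The Kummer map embeds the finitely generated $\Z_p$-module $\sG(\OO_{LF})^{\Gamma_E}$ into $H^1(F,T)$ with torsion-free cokernel. Rationally it equals $\exp\circ\log$, cf.\ \cite{BK} 3.10.1, so its image is $H^1_f(F,T)$. The subgroup $Y(F)=\hat\sG(\m_{LF})^{\Gamma_E}$ has index at most $|\sG(\F_{q^n})|$. This order is $p^{O(\log n)}$ by \eqref{generic}, because $1-u^n$ has valuation $O(\log n)$ for a unit $u$ which is not a root of unity.

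We apply Section \ref{dimsec} to $G_E$, with a fixed large level $j$. By Lemma \ref{hensel}, $Y(F)/Y_j(F)$ is the image on $\F_{q^n}$-points of the homomorphism in \eqref{image}, which is defined over $k$. Counting points on its source and on its kernel, and using Proposition \ref{dimformula}, we get
\[
\log_q|Y(F)/Y_j(F)|\,=\,n\bigl(dj-g(G_E)-c_\nonlin(G_E)\bigr)+O(1)\;.
\]
The logarithm maps $Y_j(F)$ isomorphically onto $\pi_E^jM_E\otimes\OO_F$, where $M_E=(M\otimes\OO_{LE})^{\Gamma_E}$. It follows that
\[
\ord\bigl(\det H^1_f(F,T)/\det(M_E\otimes\OO_F)\bigr)\,=\,nf\bigl(g(G_E)+c_\nonlin(G_E)\bigr)+o(n)\;.
\]
Since $[F:\Q_p]=nf\nu_E(p)$, replacing $M_E$ by $M^\Gamma\otimes\OO_E$ yields
\begin{equation}\label{volume}
\lim_{n\to\infty}\frac{\ord\bigl(\det H^1_f(F,T)/\det(M^\Gamma\otimes\OO_F)\bigr)}{[F:\Q_p]}\,=\,\frac{g(G_E)+c(G_E)}{\nu_E(p)}-\frac{c_\lin(G)}{\nu_K(p)}\;.
\end{equation}
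The same holds for $G^\vee$, with $M'=\Lie\sG^\vee$ in place of $M$.

Let $N_i\subseteq\bD$ be an $\OO_K$-lattice with image $M_i^\Gamma$ in $\Lie G_i$ such that $N_i\cap\Fil_i^0$ is the $\OO_K$-dual of $M_i'^{\,\Gamma}$. Then
\[
\det(M_i^\Gamma\otimes\OO_F)\otimes\det(M_i'^{\,\Gamma}\otimes\OO_F)^{-1}\,=\,\mathfrak{d}_{F/\Q_p}^{\,d-h}\cdot\det(N_i\otimes\OO_F)\;.
\]
The discriminant factor is the same for $i=0$ and $i=1$, and so are $g(G_{i,E})$ and $g(G_{i,E}^\vee)$. The number $\ord(\det(N_0\otimes\OO_F)/\det(N_1\otimes\OO_F))/[F:\Q_p]$ does not depend on $F$. The statement now follows from \eqref{duality} and \eqref{volume}.
\end{proof}

\subsection{Behavior in the cyclotomic direction}

\begin{prop}\label{cyclo}
We have $\iota(K_{m,n})=\iota(K_{0,n})$ for all $m$ and $n$.
\end{prop}
\begin{proof}
Replacing $K$ by $K_{0,n}$, we have to compare $F=K$ with $F=K_m$, for $m\geq1$.

\emph{Step 1: a representation containing both $V_0$ and $V_1$.} Let $B_e=B_\cris^{\varphi=1}$. The given isogeny identifies the modules $B_e\otimes V_i=(B_\cris\otimes D_{\cris,L}(V_i))^{\varphi=1}$. So the space
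\[
U\,=\,(B_e\otimes V_i)\cap(B_\dR^+\otimes_K\bD)\;,
\]
which is closed in $\Fil^{-1}B_e\otimes V_i$, is a Banach representation of the Galois group of $K$ that does not depend on $i$. The quotient of $B_\dR^+\otimes_K\bD$ by $B_\dR^+\otimes V_i$ is $\Cp\otimes_K\Lie G_i$. Hence the fundamental exact sequence gives
\begin{equation}\label{useq}
0\to V_i\to U\to\Cp\otimes_K\Lie G_i\to0\;.
\end{equation}
Its connecting map is $\exp$, by definition. Thus $H^0(F,U)=0$, and
\begin{equation}\label{four}
0\to F\otimes\Lie G_i\to H^1(F,V_i)\to H^1(F,U)\to H^1(F,\Cp\otimes\Lie G_i)\to0
\end{equation}
is exact. By \cite{Ta1} \S3, cup product with the logarithm of the cyclotomic character $\chi$ is an isomorphism $F\cong H^1(F,\Cp)$. It identifies the two outer terms, so we obtain an isomorphism
\[
\kappa_i:\det H^1(F,V_i)\xrightarrow{\ \sim\ }\det H^1(F,U)\;.
\]
The map $U\to\Cp\otimes_K\bD$ induces $\theta:H^1(F,U)\to H^1(F,\Cp\otimes\bD)\cong F\otimes\bD$, independently of $i$. By \cite{Ka} Chap.\ II, Thm.\ 1.4.1, the composite of $H^1(F,V_i)\to H^1(F,U)$ with $\theta$ is $\exp^*$, up to sign. Comparing \eqref{bkseq} with \eqref{four}, we see that $\theta$ is bijective and that $\Lambda_i(F)$ is the image of $\det^{-1}R\Gamma(F,T_i)$ under $\det\theta\circ\kappa_i$. We may therefore compute $\iota(F)$ in $\det H^1(F,U)$.

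\emph{Step 2: cohomology over a disc.} Let $\gamma$ be a generator of $\Gal(K_\infty/K)$, and let us write the Iwasawa algebra as $\Z_p[[z]]$, with $\gamma=1+z$. Let $R$ be the affinoid $\Q_p$-algebra of the disc $|z|\leq|\zeta_{p^m}-1|$, with the tautological Galois action. It is a principal ideal domain, and each of its units has constant absolute value on the disc. We set $\omega_F=(1+z)^{[F:K]}-1$ and $\omega=\omega_{K_m}$. Then $R/\omega_F=\Q_p[\Gal(F/K)]$, so $H^j(K,W\otimes R/\omega_F)=H^j(F,W)$ for every Banach representation $W$.

We claim that $H^j(K,\Cp\hot R)$ vanishes for $j\neq1$ and is killed by $\omega$ for $j=1$. By \cite{Ta1} \S3, $\Cp$ has no higher cohomology over $K_\infty$, and its invariants are $\hat K_\infty$. Since $\hot R$ is exact on Banach spaces, the cohomology in question is that of $\gamma-1$ acting on $\hat K_\infty\hot R$. Again by \cite{Ta1} \S3, we have $\hat K_\infty=K_r\oplus Z_r$, where $\gamma^{p^r}-1$ has an inverse on $Z_r$ whose norm is bounded independently of $r$. As $(1+z)^{p^r}$ tends to $1$ in $R$, the operator $\gamma^{p^r}-1$ is invertible on $Z_r\hot R$ for large $r$, and then so is $\gamma-1$. On $K_r\otimes R$, the operator $\gamma^{p^r}-1$ is multiplication by $(1+z)^{p^r}-1$, which is $\omega$ times a unit for $r\geq m$. This proves the claim.

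It follows that $Q_i=H^1(K,(\Cp\otimes_K\Lie G_i)\hot R)$ satisfies
\[
Q_i[\omega_F]=F\otimes_K\Lie G_i\;,\qquad Q_i/\omega_F=H^1(F,\Cp\otimes_K\Lie G_i)\;.
\]
By the normal basis theorem for $K_m/K$, the module $Q_i=Q_i[\omega]$ is free over $R/\omega$ of rank $s=d[K:\Q_p]$. The natural map $Q_i[\omega_F]\to Q_i/\omega_F$ is the connecting map for the extension $R/\omega_F^2$ of $R/\omega_F$ by itself. It is therefore cup product with a nonzero multiple of $\log\chi$, where the multiple does not depend on $i$.

Neither $V_i$ nor $V_i^*(1)$ has nonzero invariants over $K_\infty$. Indeed, such invariants form a representation of $\Gal(K_\infty/K)$ which is Hodge--Tate with weights in $\{0,1\}$. Over a finite extension, it is a sum of copies of $\Q_p$ and $\Q_p(1)$, and this is excluded by \eqref{generic}. The complex $R\Gamma(K,T_i\otimes\Z_p[[z]])$ is perfect, and it computes $R\Gamma(K,V_i\otimes R)$ and $R\Gamma(F,T_i)$ after derived base change, cf.\ \cite{Po} \S1. Its fibers on the disc have no $H^0$ and no $H^2$. So $R\Gamma(K,V_i\otimes R)$ is a finite free $R$-module $P_i$, placed in degree $1$.

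\emph{Step 3: comparison of determinants.} By \eqref{useq} and Step 2, the cohomology of $U\hot R$ is a module $P$ in degree $1$, and we have exact sequences
\[
0\to P_i\to P\to Q_i\to0\;.
\]
Their derived reductions modulo $\omega_F$ are the sequences \eqref{four}. The torsion of $P$ embeds into $Q_i$, and $P[\omega]=H^0(K_m,U)=0$, so $P$ is free. For each $i$, we can choose a basis $e_1,\ldots,e_r$ of $P$ such that $\omega e_1,\ldots,\omega e_s,e_{s+1},\ldots,e_r$ is a basis of $P_i$. Hence
\[
{\det}_RP_0\,=\,\omega^s{\det}_RP\,=\,{\det}_RP_1\;.
\]
Let $\xi_i$ be a generator of the $\Z_p[[z]]$-module $\det^{-1}R\Gamma(K,T_i\otimes\Z_p[[z]])$. It generates $\det_RP_i$, so $\xi_0=u\xi_1$ with $u\in R^\times$.

The element $\omega/\omega_F$ is a unit modulo $\omega_F$. After inverting it, the kernel of $P_i/\omega_F\to P/\omega_F$ has the basis $\omega_Fe_1,\ldots,\omega_Fe_s$, and the map $Q_i[\omega_F]\to Q_i/\omega_F$ sends this to the basis $e_1,\ldots,e_s$ of the cokernel. So, up to a scalar independent of $i$ and up to sign, $\kappa_i$ is obtained from
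\[
\omega_F^{-s}:{\det}_RP_i\to{\det}_RP
\]
by reducing modulo $\omega_F$ and taking the norm from $R/\omega_F$ to $\Q_p$. The norm of $\xi_i\bmod\omega_F$ generates $\det^{-1}R\Gamma(F,T_i)$. Therefore $\ord(\Lambda_0(F)/\Lambda_1(F))$ is the $p$-adic valuation of the norm of $u\bmod\omega_F$. This is $[F:K]\cdot v$, where $v$ is the constant $p$-adic valuation of $u$ on the disc. Thus $\iota(F)=v/[K:\Q_p]$ for both $F=K$ and $F=K_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crystal}]
By Propositions \ref{unram} and \ref{cyclo}, we have
\[
\frac{\Delta(G_0)-\Delta(G_1)}{\nu_K(p)}\,=\,\frac{\Delta(G_{0,K_m})-\Delta(G_{1,K_m})}{\nu_{K_m}(p)}
\]
for all $m$. By Lemma \ref{basic} (i), the absolute value of the right side is at most $h$ times the $p$-adic valuation of $\mathfrak{D}_{LK_m/K_m}$. This valuation tends to zero, cf.\ \cite{Ta1} \S3.2, Prop.\ 9 and its proof.
\end{proof}

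\section{A formula for the base change conductor}\label{formulasec}

We now prove Theorem \ref{main}, that is, the equality $\Delta(G)=\beta(G)$. By Proposition \ref{approx}, we may assume that $K$ is finite over $\Q_p$, that $L/K$ is totally ramified and that $\sG_k$ is isogenous to a standard group.

\subsection{Twists of groups with good reduction}

\begin{lem}\label{twist}
If $H$ is a $p$-divisible group over $\OO_K$ and if $X$ is a $\Z_p[\Gamma]$-lattice, then $\Delta(H\otimes X)=\beta(H\otimes X)$.
\end{lem}
\begin{proof}
Let $d$ and $h$ be the dimension and the height of $H$. By Theorem \ref{crystal}, both sides are additive functions of $X\otimes\Q_p$. By Lemma \ref{span}, we may thus assume that $X=\Ind_{\Gamma'}^\Gamma X'$, where $X'$ is split by a tame extension of $K'=L^{\Gamma'}$. Lemma \ref{basic} (ii), (iii) and \eqref{barind} give
\[
c(H\otimes X)\,=\,d\cdot\bAr_{K'}(X'^*)+\tfrac d2\,\nu_K(\mathfrak{d}_{K'/K})\operatorname{rank}X'\,=\,d\cdot\bAr_K(X^*)\;.
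\]
In the same way, $c(H^\vee\otimes X^*)=(h-d)\bAr_K(X)$. We conclude by \eqref{betatwist}.
\end{proof}

\subsection{The general case}

Up to equivariant isogeny, $\sG_k$ is the product of its isoclinic parts $\sG_{k,\lambda}$. Let $r_\lambda$ be the height of $\XX_\lambda$, and let
\[
B_\lambda=\End(\XX_\lambda)[1/p]\;,\qquad X_\lambda=\Hom(\XX_\lambda,\sG_k)\;,
\]
both taken over $k$. The actions of $\Gamma$ and $B_\lambda$ on $X_\lambda[1/p]$ commute, and evaluation identifies $X_\lambda[1/p]\otimes_{B_\lambda}\XX_\lambda$ with $\sG_{k,\lambda}$ up to isogeny. Since $B_\lambda$ is central simple, the bimodule $B_\lambda\otimes_{\Q_p}B_\lambda$ is a sum of $r_\lambda^2$ copies of $B_\lambda$. Hence $\XX_\lambda\otimes_{\Z_p}X_\lambda$ is equivariantly isogenous to the $r_\lambda^2$-th power of $\sG_{k,\lambda}$.

Let $H_\lambda$ be a lift of $\XX_\lambda$ to $\OO_K$, let $N$ be a common multiple of the $r_\lambda^2$, and let
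\[
G_1\,=\,\prod_\lambda(H_\lambda\otimes X_\lambda)^{N/r_\lambda^2}\;.
\]
Then $G^N$ and $G_1$ have equivariantly isogenous special fibers. Theorem \ref{crystal} and Lemma \ref{twist} give
\[
N\Delta(G)\,=\,\Delta(G_1)\,=\,\beta(G_1)\,=\,N\beta(G)\;.
\]
This completes the proof of Theorem \ref{main}.\qed

\section{Application to semiabelian varieties with arbitrary reduction}\label{applsec}

We return to a general $K$ with perfect residue field. Let $\sG^{\mathrm{m}}\subseteq\sG$ be the maximal multiplicative subgroup, that is, the dual of the \'etale quotient of $\sG^\vee$. The duals of $\sG$ and of $\sG/\sG^{\mathrm{m}}$ have the same formal group, hence the same base change conductor. Subtracting the formulas of Theorem \ref{main} for these two groups, we obtain
\begin{equation}\label{additive}
c(G)\,=\,\bAr_K(D_1)+c(G/G^{\mathrm{m}})\;.
\end{equation}
This determines the range of validity of \cite{CK} Thm.\ 7.1.

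\begin{cor}\label{semiab}
Let $A$ be any semiabelian $K$-variety, and let $D_\lambda$ be the slope components of $D(G_A)$. Then
\[
c(A)\,=\,\bAr_K(D_1)+c(G_A/G_A^{\mathrm{m}})\,\geq\,\bAr_K(D_1)\;.
\]
Equality holds if and only if inertia acts trivially on $D_\lambda$ for all $0<\lambda<1$.
\end{cor}
\begin{proof}
We have $c(A)=c(G_A)$ by Section \ref{neronsec}. It remains to apply \eqref{additive} to $G_A$ and the last statement of Proposition \ref{dimformula} to $G_A/G_A^{\mathrm{m}}$.
\end{proof}

\begin{remark}
If $G$ is isogenous to $G^\vee$, then $\beta(G)=\beta(G^\vee)=-\beta(G)$, so $c(G)=c(G^\vee)$. For abelian varieties with potentially good reduction, this recovers the duality theorem of \cite{Ch} and \cite{OS}.
\end{remark}

\subsection{The CM case}

Let $K$ have characteristic zero, and let $A$ be an abelian $K$-variety with complex multiplication over $K$ by the ring of integers of a CM field $E$. Then $A$ has potentially good reduction, and inertia acts on the special fiber through a character $\varepsilon$ with values in the roots of unity of $E$. For a prime $\mathfrak{p}\mid p$ of $E$, let $c_\mathfrak{p}$ and $d_\mathfrak{p}$ be the base change conductor and the dimension of $A[\mathfrak{p}^\infty]$, so that $c(A)=\sum_\mathfrak{p}c_\mathfrak{p}$.

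\begin{cor}
If $\varepsilon$ is wildly ramified, then for every $\mathfrak{p}\mid p$,
\[
c_\mathfrak{p}-c_{\bar{\mathfrak{p}}}\,=\,\tfrac12(d_\mathfrak{p}-d_{\bar{\mathfrak{p}}})\Ar_K(\varepsilon)\;.
\]
In particular, $c(A)\geq\frac14\Ar_K(\varepsilon)\sum_\mathfrak{p}|d_\mathfrak{p}-d_{\bar{\mathfrak{p}}}|$, with equality if the reduction is potentially ordinary.
\end{cor}
\begin{proof}
A polarization compatible with $E$ gives an isogeny from $A[\bar{\mathfrak{p}}^\infty]$ to $A[\mathfrak{p}^\infty]^\vee$. It is linear over a discrete valuation ring over which both Tate modules have rank one, so the two groups are isomorphic. As a representation of inertia, $D(A[\mathfrak{p}^\infty])$ is a sum of $d_\mathfrak{p}+d_{\bar{\mathfrak{p}}}$ conjugates of $\varepsilon^{-1}$. It has no invariants under wild inertia, so $\bAr_K$ agrees with $\frac12\Ar_K$ on its slope components and on their duals. Theorem \ref{main} gives the formula. The inequality follows from $c_\mathfrak{p}+c_{\bar{\mathfrak{p}}}\geq|c_\mathfrak{p}-c_{\bar{\mathfrak{p}}}|$. In the ordinary case, one of $d_\mathfrak{p}$ and $d_{\bar{\mathfrak{p}}}$ is zero, and hence so is one of $c_\mathfrak{p}$ and $c_{\bar{\mathfrak{p}}}$.
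\end{proof}

\section{Analytic tori over imperfect residue fields}\label{impsec}

Let $k$ now be separably closed, but not necessarily perfect. In this section we treat tori only. We define $c(T)$ by Definition \ref{cdef}, as is done in \cite{CK} \S5.

A \emph{residual perfection} of $\OO_K$ is a flat, $\pi$-adically complete $\OO_K$-algebra which is perfect modulo $\pi$. By \cite{Bo1} \S1, there is a universal one, $\OO^u$, and $\OO^u/\pi$ is a domain. Its fraction field is the residue field of a complete discretely valued field $K^g$ with uniformizer $\pi$, the generic residual perfection. Borger's Artin conductor is the classical conductor over $K^g$. Accordingly, we set $\bAr_K=\bAr_{K^g}$. Let $K'$ be the completed maximal unramified extension of $K^g$, and let $B=\OO_L\otimes_{\OO_K}\OO_{K'}$. This ring is local, since the residue extension of $L/K$ is purely inseparable. The next lemma adapts the base change argument of \cite{Bo2}.

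\begin{lem}\label{monogenic}
The ring $B$ is normal if and only if $\OO_L=\OO_K[y]$ for some $y$.
\end{lem}
\begin{proof}
If $B$ is normal, it is generated over $\OO_{K'}$ by a uniformizer. Then $\Omega_{\OO_L/\OO_K}$ is cyclic, hence generated by some $dy$. So $\OO_L$ is finite and unramified over the strictly henselian ring $\OO_K[y]$, and the two rings coincide.

Conversely, let $\OO_L=\OO_K[x]/(f)$ with $f$ monic of degree $n\geq2$. Over the perfection of $k$, the reduction of $f$ is $(x-\bar\alpha)^n$. If $\alpha$ lifts $\bar\alpha$ to a residual perfection, the class of $f(\alpha)/\pi$ modulo $\pi$ does not depend on the lift. If this class is nonzero for $K^g$, then $f(x+\alpha)$ is Eisenstein and $B$ is normal. By universality, it suffices to find one residual perfection in which the class is nonzero.

If $f$ is irreducible modulo $\pi$, we take the generic residual perfection of the discrete valuation ring $\OO_K[x]/(f-\pi)$. Otherwise $f=f_1^e+\pi f_2$, with $e\geq2$ and with $f_1$ irreducible modulo $\pi$. Since $\OO_L$ is regular, $f_2$ does not lie in the ideal $(\pi,f_1)$. Hence $f(\alpha)/\pi\equiv f_2(\alpha)$ is nonzero for $K^g$ itself.
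\end{proof}

\begin{proof}[Proof of Theorem \ref{imperfect}]
Invariant arcs remain invariant after base change, so
\begin{equation}\label{incl}
\Lie(T^\NR)\otimes\OO_{K'}\,\subseteq\,\Lie(T_{K'}^\NR)\;.
\end{equation}
Hence $c(T)\geq c(T_{K'})=\bAr_K(X^*(T))$, with equality if and only if \eqref{incl} is an equality. For $T=\Res_{L/K}\mu_{p^\infty}$, this is the inclusion of $B$ into its normalization. By Lemma \ref{monogenic}, it remains to show that \eqref{incl} is an equality for every $T$ split by $L$ when $B$ is normal.

By \cite{CK} Lemma 4.5, applied to the group $\Gal(L/K)$, every such $T$ is a direct factor of the analytic torus attached to an algebraic torus split by $L$. So we may assume that $T$ is algebraic, with cocharacter group $X_*$. Let $\mathcal{T}$ and $\mathcal{T}'$ be the identity components of the N\'eron lft-models of $T$ and $T_{K'}$. By Section \ref{neronsec}, the inclusion \eqref{incl} is induced by the base change map $\rho:\mathcal{T}_{\OO_{K'}}\to\mathcal{T}'$.

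The norm extends to a morphism $\Res_{\OO_L/\OO_K}(X_*\otimes\mathbb{G}_m)\to\mathcal{T}$, so $\mathcal{T}(\OO_{K'})$ contains the norms from $X_*\otimes B^\times$. Let $L'$ be the fraction field of $B$. Since the residue field of $K'$ is algebraically closed, $L'^\times$ is cohomologically trivial, and so is $X_*\otimes L'^\times$, cf.\ \cite{Se} Chap.\ IX \S7 and Chap.\ X \S7. Thus the norm $X_*\otimes L'^\times\to T(K')$ is surjective. As $L'^\times/B^\times\cong\Z$, the group $T(K')/\mathcal{T}(\OO_{K'})$ is finitely generated.

The cokernel of $\rho$ on special fibers is therefore a smooth connected group over an algebraically closed field whose group of points is finitely generated. Such a group is trivial. Hence $\rho$ is quasi-finite and birational, and by Zariski's main theorem it is an open immersion. So \eqref{incl} is an equality.
\end{proof}

\end{document}
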